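\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\kb}{\overline{k}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Primes}{\mathfrak{Primes}}
\newcommand{\isoto}{\stackrel{\sim}{\to}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Star}{\text{\Huge{$\ast$}}}

\begin{document}

\title{The Grothendieck conjecture for singular curves}
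\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murotani showed that, under suitable hypotheses, the tame fundamental group of a singular curve determines its normalization. For curves with hyperbolic normalization over the same base fields, we recover the curve itself up to universal homeomorphism, which is the most that a fundamental group can determine. Over the infinite base fields, every isomorphism of fundamental groups is geometric. Over sub-$p$-adic fields we also prove the Hom-form of the Grothendieck conjecture, with singular source and singular target. Finally, we answer a question of Murotani: the geometric fundamental group of a singular curve is determined by the arithmetic one over $p$-adic local fields, but not over finite fields.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Grothendieck conjecture predicts that dominant morphisms to a hyperbolic curve over an arithmetic field can be read off from fundamental groups. For smooth curves, the form which concerns isomorphisms is known over finite fields (\cite{Ta}, \cite{ST}), for non-isotrivial curves over finitely generated fields of positive characteristic (Stix; see \cite{Ts}), over generalized sub-$p$-adic fields (\cite{M2}), and in its absolute version over $p$-adic local fields (\cite{MTs}). The form which concerns open homomorphisms is known over sub-$p$-adic fields (\cite{M1}). Singular schemes have been reconstructed up to universal homeomorphism from their \'etale topoi (\cite{CHW}, \cite{CS}, extending work of Voevodsky). The topos, however, already contains the underlying topological space.

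For the fundamental group of a singular curve, the closest earlier work is that of Murotani \cite[Theorems 1 and 2]{Mu}. Starting from the free product decomposition of Das \cite{D}, he recovers the isomorphism class of the \emph{normalization} from the geometrically pro-$\Sigma$ tame fundamental group together with its geometric subgroup. He assumes that $\Sigma$ is infinite and, for several classes of base fields, that the curve is projective. In the present paper we recover also the way in which the normalization is glued, and we show that the homomorphisms themselves come from geometry.

To state the results, fix a nonempty set $\Sigma$ of prime numbers. For $\Box\in\{\circ,\bullet\}$, let $U_\Box$ be a curve over a perfect field $k_\Box$, possibly singular, reducible or non-projective, and let
\[1\longrightarrow\Delta_\Box\longrightarrow\Pi_\Box\longrightarrow G_{k_\Box}\longrightarrow1\]
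be the exact sequence of its geometrically pro-$\Sigma$ tame fundamental group. We say that a curve \emph{has hyperbolic components} if, over an algebraic closure, every connected component of its normalization is hyperbolic. We write $U^\w$ for the seminormalization of $U$ in characteristic zero, and for its perfection in positive characteristic. Since $U^\w\to U$ induces an isomorphism of fundamental groups, nothing finer than $U^\w$ can be recovered.

\begin{theorem}[cf. \S\ref{Sisom}]\label{A}
Suppose that $U_\circ$ and $U_\bullet$ have hyperbolic components.
\begin{enumerate}
\item[(i)] Suppose that $k:=k_\circ=k_\bullet$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $k$ is generalized sub-$p$-adic and $p\in\Sigma$.
\item[(b)] $k$ is the perfection of an infinite finitely generated field of positive characteristic, $\Sigma$ is cofinite, and no geometric component of the normalization of $U_\circ$ is isotrivial.
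\end{enumerate}
Then the natural map
\[\Isom_k(U_\circ^\w,U_\bullet^\w)\longrightarrow\Isom_{G_k}(\Pi_\circ,\Pi_\bullet)/\Inn(\Delta_\bullet)\]
is bijective.
\item[(ii)] Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $k_\circ$ and $k_\bullet$ are finitely generated over $\Q$.
\item[(b)] $k_\circ$ and $k_\bullet$ are $p$-adic local fields, $p\in\Sigma$ and $|\Sigma|\geq2$.
\item[(c)] Each of $k_\circ$ and $k_\bullet$ is a field as in \textup{(i)(b)}, and $\Sigma$ and $U_\circ$ are as there.
\end{enumerate}
Then the natural map
\[\Isom(U_\circ^\w,U_\bullet^\w)\longrightarrow\Isom(\Pi_\circ,\Pi_\bullet)/\Inn(\Pi_\bullet)\]
is bijective, where in case \textup{(c)} isomorphisms of schemes are taken modulo powers of the absolute Frobenius.
\end{enumerate}
\end{theorem}

Passing to the perfection of the base field does not change the fundamental group, so (i)(b) also treats curves over finitely generated fields. The remaining restrictions on $\Sigma$ and on isotriviality come from the known theorems for smooth curves. In particular, $\Sigma=\{p\}$ is allowed in (i)(a) and (ii)(a).

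Over finite fields, the answer depends on whether the geometric subgroup is given.

\begin{theorem}[cf. \S\ref{Sisom}]\label{B}
Suppose that $k_\circ$ and $k_\bullet$ are finite, that $\Sigma$ is cofinite, and that $U_\circ$ and $U_\bullet$ have hyperbolic components.
\begin{enumerate}
\item[(i)] If $\Pi_\circ\simeq\Pi_\bullet$, then there is an isomorphism of schemes between the normalizations which descends to a homeomorphism between $U_\circ$ and $U_\bullet$ preserving the cardinalities of the residue fields of closed points. If $\Sigma=\Primes$, the converse holds.
\item[(ii)] There is an isomorphism $\Pi_\circ\isoto\Pi_\bullet$ which maps $\Delta_\circ$ onto $\Delta_\bullet$ if and only if the schemes $U_\circ^\w$ and $U_\bullet^\w$ are isomorphic.
\end{enumerate}
\end{theorem}

It is left open in \cite[Remark 2.6]{Mu} whether every isomorphism $\Pi_\circ\isoto\Pi_\bullet$ preserves the geometric subgroups over $p$-adic local fields and over finite fields. This is true in the first case (Proposition \ref{delta}) and false in the second (Remark \ref{example}).

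Our last result extends Mochizuki's theorem \cite[Theorem A]{M1} to singular sources and targets.

\begin{theorem}[cf. \S\ref{Shom}]\label{C}
Let $k$ be a sub-$p$-adic field and suppose that $p\in\Sigma$. Let $U$ be a curve over $k$ with hyperbolic components, and $V$ a variety over $k$ of any dimension, possibly singular or reducible. Then every open homomorphism $\Pi_V\to\Pi_U$ over $G_k$ is induced by a unique $k$-morphism $V^\w\to U$.

More precisely, the nonconstant $k$-morphisms $V^\w\to U$ correspond bijectively to the $\Delta_U$-conjugacy classes of homomorphisms $\Pi_V\to\Pi_U$ over $G_k$ whose image contains an open subgroup of a decomposition group of an irreducible component of $U$.
\end{theorem}

The proofs rest on two facts. The first is a criterion for a subgroup to lie in the decomposition group of a component, which needs only one prime number (Lemma \ref{vertical}). The second is that distinct closed points of the universal covering of a singular curve have non-commensurable decomposition groups (Proposition \ref{sep}). The gluing is therefore visible in the group. For Theorem \ref{C} there is a further difficulty: an open homomorphism is not known in advance to be open on any single component of $V$, nor to send it into a single component of $U$. We overcome this by $p$-adic Hodge theory.

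In \S\ref{Scomp} we prove the criterion, and in \S\ref{Srec} we use it to recover the components of an arbitrary curve. In \S\ref{Spoint} we treat closed points and gluing. Theorems \ref{A} and \ref{B} are proved in \S\ref{Sisom}, and Theorem \ref{C} in \S\ref{Shom}.

\setcounter{section}{-1}
\section{Notations and conventions}\label{NC}

\noindent\textbf{Numbers and fields:}
We write $\Primes$ for the set of prime numbers. Base fields $k$ are perfect, with algebraic closure $\kb$ and absolute Galois group $G_k$, and $\Sigma$ always contains a prime different from the characteristic. A \emph{$p$-adic local field} is a finite extension of $\Q_p$. A field is \emph{sub-$p$-adic} (resp. \emph{generalized sub-$p$-adic}) if it embeds in a finitely generated extension of $\Q_p$ (resp. of $W(\overline{\F}_p)[1/p]$).

\medskip\noindent\textbf{Varieties:}
A \emph{variety} is a reduced, separated and geometrically connected $k$-scheme $V$ of finite type, and a \emph{curve} is a variety of dimension one. We write $\overline V=V\otimes_k\kb$, and $V^\nu$ for the normalization. The scheme $V^\w$ is the absolute weak normalization: the morphism $V^\w\to V$ factors uniquely through every universal homeomorphism to $V$. The \emph{compactification} of a curve is obtained by adding smooth points. A smooth curve of genus $g$ with $r$ geometric points at infinity is \emph{hyperbolic} if $2g-2+r>0$. For $V$ over a $p$-adic local field, $V^\an$ is the Berkovich space of $V\otimes\Cp$, and $\mathcal H(y)$ is the completed residue field at $y\in V^\an$.

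\medskip\noindent\textbf{Fundamental groups:}
In positive characteristic we consider only curves, and tameness refers to the compactification. We write $\Delta_V$ for the maximal pro-$\Sigma$ quotient of the tame fundamental group of $\overline V$, and $\Pi_V$ for the corresponding extension of $G_k$. The group $\Pi_V$ acts on the corresponding universal covering $\widetilde V$, and $\Delta_V$ acts freely on $\widetilde V(\kb)$. The stabilizer $\Pi_x$ of $x\in\widetilde V(\kb)$ maps isomorphically onto an open subgroup of $G_k$. All homomorphisms are continuous.

\medskip\noindent\textbf{Known results for smooth curves:}
Let $C$ and $C'$ be hyperbolic curves. We shall use the following theorems.
\begin{enumerate}
\item[(S1)] If $k$ is generalized sub-$p$-adic and $\Sigma=\{p\}$, then $\Isom_k(C,C')$ maps bijectively to $\Isom_{G_k}(\Pi_C,\Pi_{C'})/\Inn(\Delta_{C'})$ (\cite[Theorem 4.12]{M2}).
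\item[(S2)] If $k$ is sub-$p$-adic, $\Sigma=\{p\}$ and $W$ is a smooth variety, then every open homomorphism $\Pi_W\to\Pi_C$ over $G_k$ is induced by a $k$-morphism (\cite[Theorem A]{M1}).
\item[(S3)] If $k$ is the perfection of an infinite finitely generated field of characteristic $p>0$, $\Sigma$ is cofinite, $p\notin\Sigma$ and $C$ is not isotrivial, then every isomorphism $\Pi_C\isoto\Pi_{C'}$ over $G_k$ is induced by a $k$-isomorphism of perfections (\cite[Theorems A and B]{Ts}).
\item[(S4)] If both base fields are $p$-adic local, $p\in\Sigma$ and $|\Sigma|\geq2$, then every isomorphism $\Pi_C\isoto\Pi_{C'}$ is induced by an isomorphism of schemes (\cite[Theorem D]{MTs}).
\item[(S5)] If both base fields are finite and $\Sigma$ is cofinite, then every isomorphism $\Pi_C\isoto\Pi_{C'}$ is induced by a unique equivariant isomorphism of schemes $\widetilde C\isoto\widetilde C'$ (\cite[Theorem D]{ST}).
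\end{enumerate}

\section{Decomposition groups of irreducible components}\label{Scomp}

Let $U$ be a curve over $k$, and set $\Pi=\Pi_U$ and $\Delta=\Delta_U$. Choose a nonempty finite set $S$ of closed points containing the singular points. For an open subgroup $H\subset\Delta$, we shall write:
\begin{itemize}
\item $U_H\to\overline U$ for the corresponding covering, and $X_H$ for its compactification;
\item $I_H$ for the set of irreducible components of $U_H$;
\item $U_{H,i}\subset X_{H,i}$ for the normalization of $i\in I_H$ and its compactification, and $H_i:=\Delta_{U_{H,i}}$;
\item $\Gamma_H$ for the bipartite graph whose vertices are the elements of $I_H$ and the points of $U_H$ above $S$, and whose edges are the points of $U_H^\nu$ above $S$.
\end{itemize}
The homotopy type of $\Gamma_H$ is independent of $S$. By \cite[Theorem 1.1]{D} and \cite[(3.1)]{Mu}, we have a free pro-$\Sigma$ product
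\begin{equation}\label{free}
H\simeq\Bigl(\Star_{i\in I_H}H_i\Bigr)\ast F_H,
\end{equation}
where $F_H$ is the pro-$\Sigma$ completion of $\pi_1(\Gamma_H)$. For $l\in\Sigma$ this gives an exact sequence of free $\Z_l$-modules
\begin{equation}\label{homology}
0\longrightarrow\bigoplus_{i\in I_H}H_1(H_i,\Z_l)\longrightarrow H_1(H,\Z_l)\longrightarrow H_1(\Gamma_H,\Z_l)\longrightarrow0.
\end{equation}

Set $\mathfrak I=\varprojlim_HI_H$. For $v=(v_H)\in\mathfrak I$, the stabilizer $\Pi_v\subset\Pi$ is the \emph{decomposition group} of $v$, and we set $\Delta_v=\Pi_v\cap\Delta$. Let $C_v$ be the connected component of $U^\nu$ below $v$, regarded as a curve over its field of constants. By (\ref{free}), $\widetilde C_v:=\varprojlim_HU_{H,v_H}$ is its universal covering, and $\Pi_v=\Pi_{C_v}$.

\begin{Def}
Let $l\in\Sigma$ be different from the characteristic. A closed subgroup $N\subset\Delta$ is \emph{$l$-vertical} if $N\cap H$ maps to zero in $H_1(\Gamma_H,\Z_l)$ for every open subgroup $H\subset\Delta$.
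\end{Def}

\begin{Lem}\label{vertical}
Let $N$ be an $l$-vertical subgroup whose order is divisible by $l$. There is a unique $v=v(N)\in\mathfrak I$ such that, for every $H$, the image of $N\cap H$ in $H_1(H,\Z_l)$ lies in the summand of \textup{(\ref{homology})} indexed by $v_H$. The normalizer of $N$ in $\Pi$ is contained in $\Pi_{v(N)}$. If $N\subset\Delta_v$, then $v(N)=v$.
\end{Lem}

\begin{proof}
We first show that the image of $N\cap H$ lies in one summand. Otherwise some $n\in N\cap H$ has nonzero components at two indices $i\neq j$. Choose $\chi_1,\chi_2:H\to\Z_l$, trivial on all factors of (\ref{free}) other than $H_i$ and $H_j$ respectively, with $\chi_1(n)=\chi_2(n)\neq0$. Let $H$ act on $\Z_l[[u]]$ by affine maps as follows: $h\in H_i$ acts by $z\mapsto(1+u)^{\chi_1(h)}z$, $h\in H_j$ acts by $z\mapsto1+(1+u)^{-\chi_2(h)}(z-1)$, and the other factors act trivially. Then every $h\in H$ acts by
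\[z\longmapsto(1+u)^{\chi_1(h)-\chi_2(h)}z+t_h(u),\qquad t_h(u)\equiv\chi_2(h)u\pmod{u^2}.\]
Since $t_n\neq0$, Weierstrass preparation gives a root of unity $\zeta$ of $l$-power order with $t_n(\zeta-1)\neq0$.

Put $u=\zeta-1$. Every factor of (\ref{free}) now acts through a finite group. The subgroup $H'$ acting by translations is open and contains $n$. The resulting homomorphism from $H'$ to the torsion-free group $\Z_l[\zeta]$ kills every $H'\cap\Delta_v$, so it factors through $H_1(\Gamma_{H'},\Z_l)$. It does not kill $n$, a contradiction.

Next, the image of $N\cap H$ is nonzero for some $H$. Indeed, let $n\in N$ generate a nontrivial pro-$l$ group, and let $H$ be generated by $n$ and an open normal subgroup not containing $n$. As $H_1(H,\Z_l)$ is torsion-free, the image in it of $N\cap H'$ is nonzero for all open $H'\subset H$. Thus the summands singled out for these $H'$ are unique and compatible, and they define $v(N)$. The last two assertions follow from uniqueness.
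\end{proof}

\section{Group-theoretic reconstruction of the irreducible components}\label{Srec}

In this section $U_\circ$ and $U_\bullet$ are arbitrary curves, and $\phi:\Pi_\circ\isoto\Pi_\bullet$ is an isomorphism.

\begin{Prop}\label{comp}
Let $l\in\Sigma$ be different from both characteristics. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\phi(\Delta_\circ)=\Delta_\bullet$, and the $l$-adic cyclotomic characters of $\Pi_\circ$ and $\Pi_\bullet$ have infinite image and correspond under $\phi$.
\item[(b)] $k_\circ$ and $k_\bullet$ are finite.
\end{enumerate}
Then, for every $v\in\mathfrak I_\circ$ with $\Delta_v\neq1$, there is a unique $v'\in\mathfrak I_\bullet$ with $\phi(\Pi_v)=\Pi_{v'}$. Moreover, $\phi(\Delta_v)=\Delta_{v'}$.
\end{Prop}

\begin{proof}
It suffices to show that $\phi(\Delta_v)$ is an $l$-vertical subgroup of $\Delta_\bullet$. Indeed, its order is divisible by $l$, so Lemma \ref{vertical} then gives $\phi(\Pi_v)\subset\Pi_{v'}$ for a unique $v'$. By symmetry $\phi^{-1}(\Pi_{v'})\subset\Pi_{v''}$ for some $v''$, and $\Delta_v\subset\Delta_{v''}$ forces $v''=v$.

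In case (b), the Frobenius coinvariants of the abelianized geometric tame fundamental group of a smooth curve are finite. So a homomorphism from an open subgroup of $\Delta_v$ to a torsion-free abelian profinite group vanishes if it is invariant under an open subgroup of $\Pi_v$. Apply this first to $\phi(\Delta_v)\to G_{k_\bullet}$, and then to $\phi(\Delta_v)\cap H\to H_1(\Gamma_H,\Z_l)$.

In case (a), we show that $\phi$ preserves the subspaces $H^1(\Gamma_H,\Q_l)\subset H^1(H,\Q_l)$. We use the invariant ``$g+\delta$'' of \cite[\S4]{Mu}, but compute it from determinants, in the manner of \cite{Ta} and \cite{M4}. Let $g_i$ be the genus of $X_{H,i}$, $g=\sum g_i$, $\delta$ the first Betti number of $\Gamma_H$, and $e$ the number of cusps of $U_H$ minus the number of affine components. Then $H_1(H,\Q_l)$ has dimension $2g+e+\delta$, and a small open subgroup of $\Pi$ acts on its determinant by the $(g+e)$-th power of the cyclotomic character. Hence $\phi$ preserves $a(H):=g+\delta$. We have
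\[a(H)-1=\sum_{i\in I_H}(g_i-1)+\sum_{x\in U_H(\kb)}(b_x-1),\]
where $b_x$ is the number of branches at $x$. By the Hurwitz formula, for $H'\subset H$ the morphism $X_{H'}\to X_H$ is \'etale if and only if $a(H')-1=[H:H'](a(H)-1)$. So $\phi$ preserves the quotients $H\twoheadrightarrow\Delta_{X_H}$.

Finally, $H^2(\Delta_{X_H},\Q_l)=\bigoplus_iH^2(\Delta_{X_{H,i}},\Q_l)$ by (\ref{free}) and \cite[Theorem 4.1.4]{NSW}. By Poincar\'e duality on each $X_{H,i}$, the radical of the cup product on $H^1(\Delta_{X_H},\Q_l)$ is exactly $H^1(\Gamma_H,\Q_l)$.
\end{proof}

\begin{Lem}\label{top}
Let $U$ be a curve over a $p$-adic local field $K$, and $l$ any prime. The classes in $H^1(\overline U,\Q_l)$ fixed by an open subgroup of $G_K$ form the subspace $H^1(|U^\an|,\Q)\otimes\Q_l$, where $|U^\an|$ is the underlying topological space.
\end{Lem}

\begin{proof}
For smooth $U$ this is a standard consequence of semistable reduction (cf. \cite[Lemma 1.1.5]{M3}). After a finite extension of $K$, the subspace has trivial action, and the quotient is an extension of copies of $\Q_l(-1)$ and $H^1$ of an abelian variety with good reduction. By Frobenius weights (crystalline ones if $l=p$), the quotient has no invariants under open subgroups. In general, both the \'etale and the topological $H^1$ of $U$ surject onto those of $U^\nu$, with the same kernel $H^1(\Gamma_\Delta,\Q_l)$.
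\end{proof}

\begin{Prop}\label{delta}
Suppose that $k_\circ$ and $k_\bullet$ are both perfections of infinite finitely generated fields, or both $p$-adic local fields. Then $\phi(\Delta_\circ)=\Delta_\bullet$.
\end{Prop}

\begin{proof}
The image of $\phi(\Delta_\circ)$ in $G_{k_\bullet}$ is closed, normal and topologically finitely generated. In the first case it is trivial by \cite[Proposition 16.11.6]{FJ}, as noted in \cite[Remark 2.6]{Mu}. In the second case it is trivial or open by \cite[Theorem 1.7]{M5}, and, being pro-$\Sigma$, it is not open if $\Sigma\neq\Primes$. By symmetry, only the $p$-adic case with $\Sigma=\Primes$ remains.

Here we argue as in \cite[Lemma 1.1.4]{M3}. Let $\Pi'\subset\Pi_\Box$ be open, with image $G_{k'}$ in $G_{k_\Box}$. Since $H^2(G_{k'},\Q_l)=0$, we have
\[\dim\Hom(\Pi',\Q_l)=\dim\Hom(G_{k'},\Q_l)+\dim H^1(\Pi'\cap\Delta_\Box,\Q_l)^{G_{k'}}.\]
The last term is independent of $l$ by Lemma \ref{top}. Comparing $l=p$ with another prime, we see that $\phi$ preserves $[k':\Q_p]$. Now $\Delta_\Box$ is the intersection of those $\Pi'$ for which $[k':\Q_p]=[\Pi_\Box:\Pi'][k_\Box:\Q_p]$.
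\end{proof}

\section{Decomposition groups of closed points and gluing}\label{Spoint}

In this section we suppose either that $k$ is generalized sub-$p$-adic and $p\in\Sigma$, or that $k$ is the perfection of a finitely generated (possibly finite) field of characteristic $p>0$ and $\Sigma$ is cofinite. Let $U$ be a curve over $k$ with hyperbolic components.

\begin{Prop}\label{sep}
If $x,x'\in\widetilde U(\kb)$ and $\Pi_x\cap\Pi_{x'}$ has open image in $G_k$, then $x=x'$.
\end{Prop}

\begin{proof}
For all sufficiently small $H$, every $X_{H,i}$ has genus at least two. So it suffices to prove the following, and to apply it to models of the $X_H$ over finite extensions of $k$.
\begin{quote}
$(\ast)$ Let $X$ be a projective curve over $k$ whose normalized geometric components have genus at least two. If the sections $G_k\to\Pi_X$ attached to $x,x'\in X(k)$ are $\Delta_X$-conjugate, then $x=x'$.
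\end{quote}
To prove $(\ast)$, we may shrink $\Sigma$ and replace $k$ by a finite extension. In characteristic zero we take $\Sigma=\{p\}$. In characteristic $p$ we remove $p$ from $\Sigma$. We then spread out the normalization, with the points above $x$, $x'$ and the singular points as disjoint sections, and specialize at a closed point of the base. This does not change $\Delta_X$, so we may assume that $k$ is finite. For smooth $X$, let $X_2$ be the complement of the diagonal in $X\times X$.

\smallskip\noindent\emph{Step 1: $X$ is smooth, in characteristic zero.}
This is Mochizuki's argument (cf. \cite[Theorem 19.1]{M1}). The first projection $\Pi_{X_2}\to\Pi_X$ has kernel $\Delta_{X\setminus\{x\}}$ by \cite[Proposition 2.2]{MTa}, and $\Pi_{X\setminus\{x\}}$ is the inverse image of the section attached to $x$. Conjugation by an element of $\Delta_{X_2}$ therefore gives an isomorphism $\Pi_{X\setminus\{x\}}\isoto\Pi_{X\setminus\{x'\}}$ over $G_k$. Via the second projection, it lies over a $\Delta_X$-inner automorphism of $\Pi_X$. By (S1), it comes from an isomorphism $X\setminus\{x\}\isoto X\setminus\{x'\}$ whose extension to $X$ is the identity. So $x=x'$.

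\smallskip\noindent\emph{Step 2: $X$ is smooth, and $k$ is finite.}
Suppose that $x\neq x'$, and fix $l\in\Sigma$. By the pro-$l$ case of \cite[Proposition 2.2]{MTa}, after enlarging $k$ there is a torsor $Z\to X_2$ under a finite $l$-group $Q$ which is ramified along the diagonal. For a point $w$ of $X$, its restriction $Z_w$ to $\{w\}\times(X\setminus\{w\})$ is ramified at $w$.

The torsors $Z_x$ and $Z_{x'}$ define a homomorphism $\pi_1(X\setminus\{x,x'\})\to Q\times Q$. Enlarging $k$, we may assume that its image equals that of the geometric fundamental group. The inertia at $x$ gives an element $(g,1)$ of this image with $g\neq1$. Let $k_n/k$ be the extension of degree $n$. By the Chebotarev theorem, the number of $z\in X(k_n)\setminus\{x,x'\}$ which lift to $Z_{x'}(k_n)$ but not to $Z_x(k_n)$ tends to infinity with $n$.

Let $J$ be the Jacobian of $X$. For a prime $r$, the group $G_k$ acts on the $r$-primary part of $J(\kb)$ through some $\mathrm{GL}_h(\Z_r)$, whose order has finitely many prime divisors. As $\Sigma$ is cofinite, the prime-to-$\Sigma$ part of $J(k_n)$ equals that of $J(k)$ for all large primes $n$. The map $(z,z')\mapsto[z'-z]$ is at most two-to-one off the diagonal. Hence, for a large prime $n$, we can choose $z$ as above such that $[z'-z]$ has nontrivial $\Sigma$-part for all $z'\in X(k_n)\setminus\{z\}$.

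Pull back the Lang isogeny of $J_{k_n}$ along $z'\mapsto[z'-z]$, and take the $\Sigma$-part of this covering. We get an abelian \'etale covering $\pi:Y\to X_{k_n}$ whose group is a $\Sigma$-group, such that $Y(k_n)$ is nonempty and lies over $z$. Put $N(w)=|(Z_w\times_XY)(k_n)|$, with fibre products over $k_n$. Then $N(x)=0<N(x')$.

On the other hand, let $\mathcal F$ be the direct image on $(X_2)_{k_n}$ of the sheaf $\Z_l$ on $Z\times_{\mathrm{pr}_2,X}Y$. By the trace formula, $N(w)$ is the alternating trace of Frobenius at $w$ on the sheaves $R^i\mathrm{pr}_{1!}\mathcal F$. These are lisse, because $\mathcal F$ is tame along the diagonal. We claim that their geometric monodromy groups are pro-$\Sigma$. Since $Q$ is an $l$-group, $\mathcal F/l^m$ is an iterated extension of copies of $\mathrm{pr}_2^*\pi_*\F_l$. By excision along the diagonal, $R^i\mathrm{pr}_{1!}\mathrm{pr}_2^*\pi_*\F_l$ is geometrically an extension of subquotients of constant sheaves and of $\pi_*\F_l$. This proves the claim. So the monodromy representations factor through $\Pi_{X_{k_n}}$, and $N(x)=N(x')$, a contradiction.

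\smallskip\noindent\emph{Step 3: the general case.}
By Steps 1 and 2, the proposition holds for smooth curves. Apply \S\ref{Scomp} to $X$, with $x,x'\in S$, and set $T=\varprojlim_H\Gamma_H$. This profinite graph is connected. For $l\in\Sigma$, the group $H_1(T,\F_l)$ is a quotient of $\varprojlim_HH_1(H,\F_l)=0$. Thus $T$ is a $\Sigma$-tree in the sense of \cite{Ri}. By hypothesis, there are vertices $\tilde x,\tilde x'$ above $x,x'$ with the same stabilizer $D\simeq G_k$. We construct a pro-$\Sigma$ group $P$ acting on $T$, which fixes $\tilde x$ and $\tilde x'$ and fixes at most one edge at each vertex $v\in\mathfrak I$. Note that the edges at $v$ are points of $\widetilde C_v$.

Suppose that $\Sigma=\{p\}$. The edges of $T$ form finitely many $\Delta_X$-torsors, and $\Delta_X\rtimes\mathrm{Aut}(\Delta_X)$ has an open pro-$p$ subgroup. So an open subgroup of $D$ acts on $T$ through a pro-$p$ group $P$. The smooth case shows that $P$ has the required property.

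Suppose that $k$ is finite, and let $P$ be the pro-$\Sigma$ part of $D\simeq\widehat\Z$. Let $y,y'$ be $P$-fixed edges at $v$, and $\Pi'\subset\Pi_v$ an open normal subgroup. On a small open subgroup $G'\subset G_k$, the sections attached to $y$ and $y'$ take values in $\Pi'$ and agree on the pro-$\Sigma$ part of $G'$. Apply the Schur--Zassenhaus theorem to their prime-to-$\Sigma$ parts, inside the centralizer in $\Pi'$ of the common image of the pro-$\Sigma$ part. It shows that the two sections are $(\Pi'\cap\Delta_v)$-conjugate on $G'$. By the smooth case, $y'\in(\Pi'\cap\Delta_v)y$. As $\Pi'$ is arbitrary, $y=y'$.

By the theorem of Zalesskii and Mel'nikov \cite[Theorem 4.1.5]{Ri}, the fixed subgraph of a pro-$\Sigma$ group on a $\Sigma$-tree is empty or connected. (Compare its use for conical curves in \cite{Ha}.) Let $E$ be the set of $P$-fixed edges, and $l\in\Sigma$. Then some $\mu\in\F_l[[E]]$ has boundary $\tilde x-\tilde x'$. This boundary has no component in $\F_l[[\mathfrak I]]$, and $E\to\mathfrak I$ is injective. Hence $\mu=0$ and $\tilde x=\tilde x'$.
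\end{proof}

\begin{Rem}
Step 2 shows that, for cofinite $\Sigma$, the exceptional set of \cite[Definition 1.4]{ST} is empty for every proper hyperbolic curve.
\end{Rem}

\begin{Def}
Let $V$ be a variety over $k$. A homomorphism $\phi:\Pi_V\to\Pi_U$ over $G_k$ is \emph{geometric} if there is a $\phi$-equivariant $\kb$-morphism $\tilde f:\widetilde V^\w\to\widetilde U$. Equivalently, $\phi$ is induced, up to $\Delta_U$-conjugacy, by a $k$-morphism $V^\w\to U$.
\end{Def}

\begin{Prop}\label{glue}
Let $\phi:\Pi_V\to\Pi_U$ be a homomorphism over $G_k$.
\begin{enumerate}
\item[(i)] There is at most one $\tilde f$ as above. If $\phi$ becomes geometric over a finite extension of $k$, then it is geometric.
\item[(ii)] Let $W=\coprod_jW_j\to V$ be proper and surjective, where the $W_j$ are smooth varieties. If all the composites $\phi_j:\Pi_{W_j}\to\Pi_V\to\Pi_U$ are geometric, then so is $\phi$.
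\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition \ref{sep}, for $y\in\widetilde V(\kb)$ the point $\tilde f(y)$ must be the unique point fixed by an open subgroup of $\phi(\Pi_y)$. This rule determines $\tilde f$, is unchanged by finite extensions of $k$, and is $\Pi_V$-equivariant. This proves (i).

In (ii), every $y$ lies in the image of one of the lifts $\widetilde W_j\to\widetilde V$. So the same rule defines a $\phi$-equivariant map $\widetilde V(\kb)\to\widetilde U(\kb)$. Let $H\subset\Delta_U$ be open, and $V'\to\overline V$ the covering given by $\phi^{-1}(H)$. We obtain a map $V'(\kb)\to U_H(\kb)$. By hypothesis, its pull-back to $W'=W\times_VV'$ is induced by a morphism $(W')^\w\to U_H$. This morphism is defined on a scheme $W''$ which is finite and universally homeomorphic over $W'$.

The reduced image of $W''$ in $V'\times U_H$ is closed, and its projection to $V'$ is proper and bijective on $\kb$-points. The projection is therefore a universal homeomorphism, and our map on points comes from a morphism $(V')^\w\to U_H$. These morphisms are compatible and equivariant, since they are so on points. Their limit is $\tilde f$.
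\end{proof}

\begin{Cor}\label{upgrade}
The existence statements in \textup{(S1)} and \textup{(S2)} hold for all $\Sigma\ni p$, and that in \textup{(S3)} holds for all cofinite $\Sigma$.
\end{Cor}

\begin{proof}
Let $\phi$ be the given homomorphism, and $H$ an open subgroup of the geometric fundamental group of the target which is normal in the arithmetic one. Over a finite extension of $k$, apply the known result, for the smaller set of primes, to the coverings given by $\phi^{-1}(H)$ and $H$. (A Galois covering of a non-isotrivial hyperbolic curve is non-isotrivial.) By Proposition \ref{sep} for the smaller set of primes, the morphism so obtained is determined on points by the effect of $\phi$ on sections. Hence these morphisms are equivariant and compatible as $H$ varies.
\end{proof}

\section{Isomorphisms over various fields}\label{Sisom}

Note first that $k$ is the largest subfield of $\cO(U^\w)$, since a function which is nonconstant on some component takes a value algebraic over the prime field. So an isomorphism $U_\circ^\w\isoto U_\bullet^\w$ induces an isomorphism of the base fields, and the maps in Theorem \ref{A} are well defined.

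\begin{proof}[Proof of Theorem \ref{A}]
(i) Let $\phi:\Pi_\circ\isoto\Pi_\bullet$ be an isomorphism over $G_k$. Proposition \ref{comp}(a) applies, with $l=p$ in case (a). So $\phi$ restricts to isomorphisms $\Pi_v\isoto\Pi_{v'}$, and by Corollary \ref{upgrade} these come from isomorphisms $C_v^\w\isoto C_{v'}^\w$ over the fields of constants. Apply Proposition \ref{glue} to $U_\circ^\nu\to U_\circ$, over a finite extension of $k$. It shows that $\phi$ is geometric, and likewise so is $\phi^{-1}$. By the uniqueness in Proposition \ref{glue}(i), the two morphisms are inverse to each other, and the map in (i) is injective.

(ii) Let $\phi:\Pi_\circ\isoto\Pi_\bullet$. By Proposition \ref{delta}, it induces $\overline\phi:G_{k_\circ}\isoto G_{k_\bullet}$. We claim that $\overline\phi$ is induced by an isomorphism $\sigma:\kb_\circ\isoto\kb_\bullet$ with $\sigma(k_\circ)=k_\bullet$, which is unique (up to Frobenius in case (c)). In cases (a) and (c), this is Pop's theorem \cite{P}.

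In case (b), $\overline\phi$ respects the cyclotomic characters by \cite[Proposition 1.2.1]{M3}. Proposition \ref{comp} and (S4), applied to one $v$, give an isomorphism $\sigma$ with $\overline\phi(g)=\sigma g\sigma^{-1}$ for all $g$ in an open subgroup of $G_{k_\circ}$. It restricts to an isomorphism of $p$-adic local fields, so it is $\Q_p$-linear. Open subgroups of $G_{\Q_p}$ have trivial centralizer (\cite[Theorem 1.1.1]{M3}). Hence the equality holds for all $g\in G_{k_\circ}$, and $\sigma$ is unique. This proves the claim.

The uniqueness also shows that $G_{k_\bullet}$ has trivial centre. So, on identifying the base fields by $\sigma$, both surjectivity and injectivity follow from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Let $\phi:\Pi_\circ\isoto\Pi_\bullet$. By Proposition \ref{comp}(b) and (S5), there are unique $\phi|_{\Pi_v}$-equivariant isomorphisms $f_v:\widetilde C_v\isoto\widetilde C_{v'}$. By uniqueness,
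\begin{equation}\label{equiv}
f_{gv}=\phi(g)\circ f_v\circ g^{-1}\qquad(g\in\Pi_\circ),
\end{equation}
so they descend to an isomorphism $U_\circ^\nu\isoto U_\bullet^\nu$.

Let $x$ be a closed point of $\widetilde U_\circ$, and $y\in\widetilde C_v$ a point above it. The stabilizer $\Pi_y\subset\Pi_v$ is open in $\Pi_x$. Hence the image $x'$ of $f_v(y)$ in $\widetilde U_\bullet$ has stabilizer commensurable with $\phi(\Pi_x)$. By Proposition \ref{sep}, $x'$ is independent of $y$, and $x\mapsto x'$ is a $\phi$-equivariant bijection. Passing to orbits gives the homeomorphism. Moreover, $\phi$ preserves $[\Pi_x:\Pi_y]$, which is the residue degree of $U_\circ^\nu\to U_\circ$ at the image of $y$. So the cardinalities of the residue fields are preserved.

Conversely, suppose that such an isomorphism of normalizations is given, and choose the finite sets $S$ to correspond. Let $S^\nu$ be the reduced inverse image of $S$ in $U^\nu$. The scheme $U^\w$ is the pushout of $(U^\nu)^\w\leftarrow S^\nu\to S$. A tame covering of $U$ amounts to a tame covering of $U^\nu$, a covering of $S$, and an isomorphism between their pull-backs to $S^\nu$. Identify the two schemes $S$ by arbitrary isomorphisms of the corresponding residue fields. At each point of $S^\nu$, the two maps $S^\nu\to S$ then differ by a power of the absolute Frobenius. Pull-back of \'etale coverings by the absolute Frobenius is isomorphic to the identity functor. So the two categories of tame coverings are equivalent.

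(ii) The ``if'' part is clear. Suppose that $\phi(\Delta_\circ)=\Delta_\bullet$, and identify both algebraic closures with $\overline\F_p$. Each $f_v$ and each element of $\Pi_\Box$ lies over an automorphism of $\mathrm{Spec}\,\overline\F_p$, which we call its degree in $\widehat\Z$. By equivariance, $\deg\phi(g)=\deg g$ for $g\in\Pi_v$. Both sides factor through $G_{k_\circ}$, and $\widehat\Z$ is torsion-free, so this holds for all $g\in\Pi_\circ$. By (\ref{equiv}), $\deg f_v$ depends only on $C_v$.

Let $m$ be a common multiple of the degrees over $\F_p$ of the points of $S^\nu$. On perfections, compose $f_v$ with a power of the absolute Frobenius, depending only on $C_v$, so that its degree becomes divisible by $m$. This does not change the maps of underlying spaces. A point $x$ above $s\in S$ and its image $x'$ embed the residue fields of $s$ and of its counterpart in $\F_{p^m}$. Branches at $x$, and their images at $x'$, extend these embeddings to the points of the normalizations above them. The modified isomorphisms are the identity on all these subfields. So they respect the maps $S^\nu\to S$, and give an isomorphism of the pushouts $U_\circ^\w\isoto U_\bullet^\w$.
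\end{proof}

\begin{Rem}\label{example}
Let $C$ be a projective hyperbolic curve over $\F_{p^2}$ with two distinct rational points. Glue these points by the identity of $\F_{p^2}$ to get $U_\circ$, and by its nontrivial automorphism to get $U_\bullet$. Then $U_\circ$ is a curve over $\F_{p^2}$, whereas $\cO(U_\bullet)=\F_p$, so that $U_\bullet$ is a curve over $\F_p$. Let $\Sigma=\Primes$. By Theorem \ref{B}, the groups $\Pi_\circ$ and $\Pi_\bullet$ are isomorphic, but no isomorphism maps $\Delta_\circ$ onto $\Delta_\bullet$. Thus the fundamental group alone does not even determine the base field.
\end{Rem}

\begin{Rem}
Some hypothesis on the components is necessary, since attaching a projective line at a rational point does not change the fundamental group. However, \S\ref{Srec} needs no such hypothesis, and $C_v$ is hyperbolic if and only if $\Delta_v$ is nonabelian. So for arbitrary curves, with the base fields and $\Sigma$ of Theorem \ref{A}(i)(a), (ii)(a), (ii)(b) or Theorem \ref{B}, an isomorphism of fundamental groups of the kind considered there still identifies the unions of the hyperbolic components of the normalizations. For components of type $(0,2)$ over finite fields, see \cite[Theorem 2(i)]{Mu}.
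\end{Rem}

\section{Homomorphisms over sub-$p$-adic fields}\label{Shom}

Suppose that $p\in\Sigma$. We first work over a $p$-adic local field $K$. \emph{Weight} means Hodge--Tate weight, with $\Q_p(1)$ of weight one. For a curve $W$ over $K$, set
\[\Omega(W)=\bigl(H^1(\overline W,\Q_p)\otimes\Cp(1)\bigr)^{G_K}.\]
If $W$ is smooth, this is the space of differential forms on its compactification with logarithmic poles at the cusps (\cite{Fa}). We fix a generator of $\Z_p(1)$ and omit twists over $\Cp$.

For a complete valued extension $F$ of $\Cp$, let $\bH^i(F)$ be the continuous cohomology of $G_F$ with values in the ring of integers of the completed algebraic closure of $F$. It is an $\cO_F$-module. We need three standard facts, in which $Y$ is smooth of dimension $d$ over $K$, $y\in Y^\an$ and $F=\mathcal H(y)$.
\begin{enumerate}
\item[(H1)] The restriction $H^i(\overline Y,\Q_p)\otimes\Cp\to\bH^i(F)[1/p]$ is the composite of the $G_K$-equivariant Hodge--Tate map to $H^0(Y^\an,\Omega^i)(-i)$ and an $F$-linear map $\Omega^i_Y\otimes F\to\bH^i(F)[1/p]$, functorially in $Y$. For a curve, the first map is the inclusion on $\Omega(Y)$. This comes from the isomorphism $R^i\nu_*\widehat\cO\simeq\Omega^i(-i)$ of \cite[Proposition 3.23]{Sc2}.
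\item[(H2)] The torsion of $\bH^1(F)$ is killed by $p^2$. Indeed, it is the quotient of $(\overline F/\cO_{\overline F})^{G_F}$ by the image of $F$, and Ax's lemma \cite{Ax} applies with the constant $p/(p-1)^2\leq2$.
\item[(H3)] Suppose that $y$ is an Abhyankar point, i.e., the residual transcendence degree and the rational rank of $F/\Cp$ add up to $d$. Then the second map in (H1) is bijective, the torsion of $\bH^i(F)$ is killed by $p^2$, and $\bigcap_Np^N\bH^i(F)$ is torsion.
\end{enumerate}
We recall the reason for (H3). By \cite[Theorem 3.4]{KK}, $F$ is unramified over the completion of $\Cp(t_1,\dots,t_d)$ for a monomial valuation. Adjoining all $p$-power roots of the $t_j$ gives a perfectoid $\Z_p^d$-extension, which is the completed orthogonal sum of the lines $Ft^a$, $a\in(\Z[1/p]\cap[0,1))^d$. By almost purity, $\bH^i(F)$ is almost isomorphic to the sum of $\bigwedge^i\cO_F^d$, with basis given by the $d\log t_j$, and a module killed by $\zeta_p-1$ (cf. \cite[Lemma 5.5]{Sc1}).

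The next lemma supplies the openness needed to apply (S2). The idea of combining a point with imperfect residue field with the cycle class of a section is Mochizuki's \cite{M1}. We use a cup product on a Berkovich curve in place of his construction of line bundles and tame points.

\begin{Lem}\label{forms}
Let $X$ be a projective hyperbolic curve and $W$ a smooth curve over $K$, and $\psi:\Pi_W\to\Pi_X$ a homomorphism over $G_K$. Then $\psi^*:\Omega(X)\to\Omega(W)$ is zero or injective.
\end{Lem}

\begin{proof}
Suppose that $\omega_0\neq0$, $\psi^*\omega_0=0$ and $\theta:=\psi^*\omega_1\neq0$. After scaling, $\omega_0$ and $\omega_1$ are homomorphisms $\Delta_X\to\cO_{\Cp}$. We may assume that $W$ is affine. Choose a point $\xi\in W^\an$ of type 2, and put $L=\mathcal H(\xi)$. We shall prove that $p^7\theta\in p^N\bH^1(L)$ for every $N$. This contradicts (H1) and (H3), since a nonzero form does not vanish at $\xi$.

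\smallskip\noindent\emph{Step 1: a covering on which $\theta$ is locally divisible.}
Let $f$ be the rational function $\omega_0/\omega_1$. Choose an open neighbourhood $B\subset X^\an$ of the zeros of $f$ over which the maximal abelian \'etale covering of exponent $p^N$ splits. By compactness, $|f|\geq|p^b|$ outside $B$ for some $b\geq0$. Let $\Delta'$ be the kernel of $\Delta_X\to H_1(\Delta_X,\Z/p^{N+b})$. Let $Z\to W\times X$ be the finite \'etale covering given by the open subgroup
\[E=\{(g,h)\in\pi_1(W)\times_{G_K}\Pi_X\mid\psi(g)^{-1}h\in\Delta'\}.\]
Then $Z\to W$ is a smooth proper family of geometrically connected curves. On $\pi_1(\overline Z)$ we have $\omega_0\equiv0$ and $\omega_1\equiv\theta$ modulo $p^{N+b}$. We claim that
\begin{equation}\label{divisible}
p^2\theta\in p^N\bH^1(\mathcal H(z))\quad\text{for all }z\in Z^\an.
\end{equation}
It suffices to prove this for $\omega_1$. If the image of $z$ in $X^\an$ lies in $B$, this is clear. Otherwise $u=(p^b/f)(z)$ is integral, and $p^b\omega_1-u\omega_0$ is torsion by (H1). Writing $\omega_0=p^{N+b}\eta$, we see that $\omega_1-p^Nu\eta$ is torsion, and (H2) gives the claim.

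\smallskip\noindent\emph{Step 2: a class of degree one.}
The graph of $\psi$ is a section $s$ of the projection $q:E\to\pi_1(W)$. Since $W$ and the fibres are $K(\pi,1)$ and $p\in\Sigma$, the groups $E$ and $E\times_{\pi_1(W)}E$ compute the cohomology of $Z$ and $Z\times_WZ$ with coefficients in $\Z/p^n(1)$. Pulling back the class of the diagonal along $e\mapsto(s(q(e)),e)$, we get a class $c\in H^2(Z,\Z_p(1))$ of degree one on the geometric fibres.

The image of $c$ in $H^0(Z^\an,\Omega^2)(-1)$ is $G_K$-invariant. It is therefore zero, by Tate's theorem $\Cp(-1)^{G_K}=0$ applied on $K$-affinoids. By (H1) and (H3),
\begin{equation}\label{cycle}
p^2c=0\text{ in }\bH^2(\mathcal H(z))\quad\text{for all Abhyankar points }z\in Z^\an.
\end{equation}

\smallskip\noindent\emph{Step 3: the cup product.}
The fibre $\mathcal Z$ of $Z^\an$ over $\xi$ is the Berkovich space of the proper curve $Z_L$. It is compact of dimension one, and its points of type 2 or 3 are Abhyankar points of $Z^\an$. Let $\rho$ be the projection from the \'etale site of the adic space of $Z_L$ to the topological space $\mathcal Z$, and put $\mathcal R^i=R^i\rho_*(\cO^+/p^N)$. The sheaf $\cO^+/p^N$ is almost isomorphic to an overconvergent one. So the stalk of $\mathcal R^i$ at $z$ is almost isomorphic to $H^i(G_F,\cO_{\overline F}/p^N)$, where $F=\mathcal H(z)$ (cf. \cite[Proposition 4.2.4]{Ber}).

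By (\ref{divisible}), $p^3\theta$ vanishes in $H^0(\mathcal Z,\mathcal R^1)$, so it comes from $H^1(\mathcal Z,\mathcal R^0)$. As $\mathcal Z$ has dimension one, the Leray spectral sequence shows that its cup product with $p^3c$ comes from its image under
\[H^1(\mathcal Z,\mathcal R^0)\xrightarrow{\ p^3c\ }H^1(\mathcal Z,\mathcal R^2).\]
By (\ref{cycle}), the support of the section $p^3c$ of $\mathcal R^2$ is a compact set with no point of type 2 or 3. It is totally disconnected, since every point of $\mathcal Z$ has a basis of neighbourhoods whose boundaries consist of points of these types. The map $\mathcal R^0\to\mathcal R^2$ factors through a sheaf supported on this set, and such a sheaf has no $H^1$. Hence $p^6\theta\cup c=0$ in the cohomology of $\cO^+/p^N$.

By the primitive comparison theorem \cite[Theorem 5.1]{Sc1} and the Hochschild--Serre spectral sequence, this cohomology is almost isomorphic to the \'etale cohomology of $Z_L$ with coefficients in the $G_L$-module $\cO_{\overline L}/p^N$. So $p^7\theta\cup c=0$ there. The class $\theta$ comes from $L$, and $c$ has degree one. The trace map and the projection formula therefore give $p^7\theta=0$ in $H^1(G_L,\cO_{\overline L}/p^N)$, as desired.
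\end{proof}

Now let $U$ be a curve with hyperbolic components and $W$ a smooth quasi-projective variety over $K$. Let $\psi:\Pi_W\to\Pi_U$ be a homomorphism over $G_K$, and put $\Lambda=\psi(\Delta_W)$. For an open subgroup $H\subset\Delta_U$, let $W_H\to\overline W$ be the covering given by $\psi^{-1}(H)$. Let $Q_H\subset H_1(X_H,\Q_p)$ be the span of the image of $\Lambda\cap H$. It is a quotient of $H_1(W_H,\Q_p)$, hence a Hodge--Tate representation of an open subgroup of $G_K$ with weights in $\{0,1\}$. We call $\psi$ \emph{degenerate} if the weight one occurs in no $Q_H$. Below we enlarge $K$ freely, so that the coverings under consideration are defined over it.

\begin{Prop}\label{nondeg}
If $\psi$ is not degenerate, then $\Lambda$ is an open subgroup of some $\Delta_v$.
\end{Prop}

\begin{proof}
By Bertini's theorem, we may replace $W$ by a smooth curve without changing $\Lambda$. Let $\mathcal N$ be the set of the images under $\psi$ of the decomposition groups in $\Delta_W$ of the points of type 2 of $W^\an$. It is stable under conjugation by $\psi(\Pi_W)$. The pull-back to $W_H$ of a class in $H^1(\Gamma_H,\Z_p)$ is fixed by an open subgroup of $G_K$. By Lemma \ref{top} it is topological, so it vanishes on decomposition groups. Thus every $N\in\mathcal N$ is $p$-vertical.

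The weight one occurs in $Q_H$ for all sufficiently small $H$. For such $H$, the map $\psi^*$ is nonzero on $\Omega(X_H)$, as $H^1(X_H,\Q_p)$ is Hodge--Tate. Since $H^1(\Gamma_H,\Q_p)$ has weight zero, restriction gives $\Omega(X_H)=\bigoplus_i\Omega(X_{H,i})$. Choose $i$ and $\omega\in\Omega(X_{H,i})$ with $\psi^*\omega\neq0$. By (H1) and (H3), $\omega$ is nonzero on $N\cap H$ for every $N\in\mathcal N$, while it vanishes on $H_j$ for $j\neq i$. So Lemma \ref{vertical} applies to $N$, and $v(N)_H=i$. Hence $v:=v(N)$ is independent of $N\in\mathcal N$, and $\psi(\Pi_W)\subset\Pi_v$.

Take $H$ so small that $X_{H,i}$ has genus at least two. Then $\psi$ induces $\Pi_{W_H}\to\Pi_{U_{H,i}}$. An open subgroup containing the image defines a geometrically connected covering of $U_{H,i}$, with compactification $X'$, say. The map $\Omega(X')\to\Omega(W_H)$ is nonzero, hence injective by Lemma \ref{forms}. So the genus of $X'$ is bounded, and by the Hurwitz formula so is the index of the subgroup. Therefore the image is open.
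\end{proof}

\begin{Prop}\label{deg}
Suppose that $\psi$ is degenerate, and that it maps an open subgroup of $\Pi_y$ into $\Pi_x$ for some closed points $y$ of $\widetilde W$ and $x$ of $\widetilde U$. Then $\Lambda=1$.
\end{Prop}

\begin{proof}
Let $\gamma\in\Delta_W$. Let $H$ be normal in $\Pi_U$ and so small that all $X_{H,i}$ have genus at least two. It suffices to show that the images $x_1,x_2\in X_H$ of $x$ and $\psi(\gamma)x$ coincide, for then $\psi(\gamma)$ fixes $x$ and is trivial.

Let $A$ and $A'$ be the maximal pro-$p$ quotients of $\Delta_{W_H}$ and $\Delta_{X_H}$, and $P$ the image of $A\to A'$. Let $s_1,s_2$ be the sections attached to $y$ and $\gamma y$. For large $K$, the rule $\sigma\cdot a=s_2(\sigma)as_1(\sigma)^{-1}$ makes $A$ the $G_K$-set of pro-$p$ paths between two points of $W_H$. In the same way $A'$ becomes the set of paths from $x_1$ to $x_2$, and $P$ is a $G_K$-stable subset. For each of these groups, write $M_n(-)$ for the quotient of its completed group ring over $\Z_p$ by the $n$-th power of the augmentation ideal, tensored with $\Q_p$.

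The dual of $M_n(A)$ is computed by the relative cohomology of a power of $W_H$ (Beilinson; see \cite[Proposition 3.4]{DG}), so it is de Rham by \cite{Bei}. Hence its quotient $M_n(P)$ is Hodge--Tate. The graded pieces of $M_n(P)$ are quotients of tensor powers of $H_1(P,\Q_p)$. Now $P^{\mathrm{ab}}$ is finitely generated, and it is the limit of the abelianizations of the open subgroups of $A'$ containing $P$, which are torsion-free. So $H_1(P,\Q_p)$ embeds in some $Q_{H'}$ and has weight zero. By Sen's theorem \cite{Sen}, inertia acts through a finite group on every Hodge--Tate representation of weight zero. Let $I$ be an open subgroup of the inertia group acting trivially on $H_1(P,\Q_p)$. Its action on each $M_n(P)$ is unipotent and has finite image, so it is trivial.

The maps $A'\to M_n(A')$ together separate the elements of $A'$. Indeed, the graded ring of the augmentation filtration of $\Z_p[[A']]$ is torsion-free: this holds for free groups and for surface groups (\cite{La}), and the graded ring of a free product is the free product of the graded rings. Therefore $I$ fixes the path $1\in P$. So the pro-$p$ sections of $x_1$ and $x_2$ are conjugate over the fixed field of $I$, which is generalized sub-$p$-adic. By Proposition \ref{sep}, $x_1=x_2$.
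\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Chow's lemma and resolution of singularities, there is a proper surjective morphism $W=\coprod_jW_j\to V$ with each $W_j$ smooth and quasi-projective. By Proposition \ref{glue}(i), we may replace $k$ by finite extensions, and so assume that the $W_j$ are geometrically connected. A nonconstant morphism $V^\w\to U$ induces a dominant morphism from some $W_j$ to some $C_v$. So the image of $\Pi_V$ contains an open subgroup of a conjugate of $\Pi_v$. Injectivity follows from Proposition \ref{glue}(i).

Conversely, let $\phi:\Pi_V\to\Pi_U$ be a homomorphism over $G_k$ whose image contains an open subgroup of $\Pi_v$. Let $\phi_j$ be its composite with $\Pi_{W_j}\to\Pi_V$, and $\Lambda_j=\phi_j(\Delta_{W_j})$. By Proposition \ref{glue}(ii), it suffices to show that every $\phi_j$ is geometric.

We study the $\Lambda_j$ by specialization. Embed $k$ in the function field of a smooth $\Q_p$-scheme of finite type. Spread out $U^\nu$ with its gluing points, the $W_j$ with normal crossing compactifications, and any given finite set of points on them. Choose a closed point of the base, with residue field $K$. Embedding the function field in an iterated Puiseux series field over $K$ gives a homomorphism $G_K\to G_k$. By the specialization theorem for fundamental groups, pull-back along it turns $\Pi_U$, the $\Pi_{W_j}$ and the decomposition groups of the given points into those of the fibres over $K$. The groups $\Lambda_j$ and $\Delta_v$ do not change. So Propositions \ref{nondeg} and \ref{deg} may be applied to them.

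We first show that some $\phi_j$ is geometric. Choose $H$, normal in $\Pi_U$, such that $X_{H,v_H}$ has positive genus, and let $V'\to\overline V$ be the covering given by $\phi^{-1}(H)$. The image of $H_1(V',\Q_p)$ in $H_1(X_H,\Q_p)$ contains $H_1(X_{H,v_H},\Q_p)$. By proper descent, the cokernel of
\[H_1(W\times_VV',\Q_p)\longrightarrow H_1(V',\Q_p)\]
is computed from the sets of connected components of the fibre powers of $W\times_VV'$ over $V'$. So an open subgroup of $G_k$ acts trivially on it. If all the specialized $\phi_j$ were degenerate, then $H_1(X_{H,v_H},\Q_p)$ would have only the weight zero, which is false. By Proposition \ref{nondeg}, some $\Lambda_j$ is open in some $\Delta_{v'}$. Then $\phi_j(\Pi_{W_j})$ normalizes $\Lambda_j$, so it is an open subgroup of $\Pi_{v'}$ by Lemma \ref{vertical}. By Corollary \ref{upgrade}, $\phi_j$ is geometric.

Next, suppose that $\phi_i$ is geometric and that the images of $W_i$ and $W_j$ in $V$ meet. Then $\phi_j$ maps an open subgroup of the decomposition group of a closed point of $\widetilde W_j$ into some $\Pi_x$. Specialize again, including these two points among the given ones. By Propositions \ref{nondeg} and \ref{deg}, $\Lambda_j$ is either open in some $\Delta_{v'}$ or trivial. In the first case $\phi_j$ is geometric as before. In the second case it is induced by a constant morphism over a finite extension of $k$, so it is geometric by Proposition \ref{glue}(i). Since $V$ is connected, all the $\phi_j$ are geometric.
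\end{proof}

\end{document}
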